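\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Partial Carleson operators along monomial curves]{A short proof of the $L^p$ bounds for partial Carleson operators along monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of both main theorems of Guo, Pierce, Roos and Yung on partial Carleson operators along the curves $(t,t^m)$, for all $1<p<\infty$. The dyadic scales are sorted by the factor by which the largest monomial in the phase exceeds all the others. Each dyadic value of this factor occurs at boundedly many scales, so cancellation is needed only for phases that are close to a single monomial. For these, a $TT^*$ argument with two consecutive derivatives suffices. The same proof allows phases with several monomials.
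\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
The theorem of Carleson \cite{Car} and Hunt \cite{Hunt} states that
\[
\mathscr{C}F(x)=\sup_{N\in\R}\Big|p.v.\int_\R F(x-s)e^{iNs}\frac{ds}{s}\Big|
\]
is bounded on $L^p(\R)$ for $1<p<\infty$. Stein and Wainger \cite{SW01} showed that if the phase ranges instead over polynomials of bounded degree without a linear term, then a $TT^*$ argument can replace time-frequency analysis. Pierce and Yung \cite{PY} combined such modulations with integration over a paraboloid, in three or more dimensions.

In the plane, the corresponding model is
\[
H^{m,d}_Nf(x,y)=p.v.\int_\R f(x-t,y-t^m)e^{iNt^d}\frac{dt}{t}.
\]
Guo, Pierce, Roos and Yung \cite{GPRY} studied the \emph{partial} Carleson operators
\[
A^{m,d}_Nf(x,y)=H^{m,d}_{N(x)}f(x,y),\qquad B^{m,d}_Nf(x,y)=H^{m,d}_{N(y)}f(x,y),
\]
where $N:\R\to\R$ is measurable. They proved the two theorems recalled below by two separate arguments.

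Later work allows $N$ to depend on both variables. Beltran, Guo and Hickman \cite{BGH} treated $(m,d)=(2,3)$ using local smoothing and decoupling. Hsu and Lie used wave packet methods to treat all cases in which $1,m,d$ are distinct \cite{HL24}, and subsequently the case $m=d=2$ \cite{HL26}. These results contain Theorem~\ref{thm:1} and one case of Theorem~\ref{thm:2}, but their proofs are much longer than those of \cite{GPRY}. Our aim is to show that the partial operators can all be handled by one brief argument.

\subsection{Statements of main results}
Throughout, $f$ is a Schwartz function on $\R^2$. The following are Theorems 1.1 and 1.2 of \cite{GPRY}.

\begin{thm}\label{thm:1}
Let $m,d>1$ be distinct integers and let $1<p<\infty$. For every measurable $N:\R\to\R$,
\[
\|A_N^{m,d}f\|_p+\|B_N^{m,d}f\|_p\le C_{m,d,p}\|f\|_p .
\]
\end{thm}

\begin{thm}\label{thm:2}
Let $m$ be an integer and let $1<p<\infty$. For every measurable $N:\R\to\R$,
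\[
\|A_N^{m,1}f\|_p\le C_{m,p}\|f\|_p\quad(m\ge3),\qquad
\|B_N^{m,m}f\|_p\le C_{m,p}\|f\|_p\quad(m\ge2).
\]
\end{thm}

To treat the four operators together, we interchange the variables in $B^{m,d}_N$, so that the stopping time always depends on $x$. Let $(a,b)$ be $(1,m)$ or $(m,1)$, where $m\ge2$. Given a finite set $D$ of positive integers and measurable functions $N_d:\R\to\R$, put
\[
Tf(x,y)=p.v.\int_\R f(x-t^a,y-t^b)e^{i\Phi_x(t)}\frac{dt}{t},\qquad \Phi_x(t)=\sum_{d\in D}N_d(x)t^d .
\]

\begin{thm}\label{thm:3}
Suppose that $b\notin D$, and that either
\[
\text{\rm(i)}\ \ a\notin D,\qquad\text{or}\qquad\text{\rm(ii)}\ \ a\in D\ \text{ and }\ 2a\notin D\cup\{b\}.
\]
Then $\|Tf\|_p\le C_{m,D,p}\|f\|_p$ for $1<p<\infty$.
\end{thm}

Theorem~\ref{thm:1} is case (i) with $D=\{d\}$. Theorem~\ref{thm:2} is case (ii) with $D=\{a\}$, where the condition $2a\ne b$ excludes only $A_N^{2,1}$. Carleson's theorem will be used only in case (ii). It is unavoidable there, since Theorem~\ref{thm:2} implies it \cite[Section 6.1]{GPRY}.

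\section{Overview of the method}

\subsection{Method of proof}
Suppose that $f$ has frequency $|\eta|\approx2^k$ in $y$. After a Fourier transform in $y$, the phase of $T$ is $\Phi_x(t)-\eta t^b$. At each scale $|t|\approx 2^j$ we compare the sizes of its monomials, other than $t^a$, with one another and with $1$. As long as none exceeds $1$, the operator is essentially a truncated Hilbert transform or Carleson operator in $x$.

We group the remaining scales by the ratio $2^\ell$ of the largest size to the second largest. For given $x$, $k$ and $\ell$ there are only $O(1)$ such scales, so each group is controlled by a maximal function. In particular, \emph{no cancellation is needed at the scales where the two largest monomials are comparable}. When $\ell$ is large, a derivative of the phase is a single monomial up to a relative error $O(2^{-\ell})$. Decay in $\ell$ then comes from the following lemma, which is our only oscillatory estimate.

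\begin{lemma}\label{lemma:main}
Let $I=[1,2^a]$, $n\in\{1,2\}$, $\gamma\in\R\setminus\{0\}$ and $\ep>0$. Define
\[
\mathcal{O}^{n,\gamma}_\ep F(x)=\sup_{R\ne0}\,\sup_\phi\Big|\int_I F(x-Rs)e^{i\phi(s)}\frac{ds}{s}\Big|,
\]
where $\phi$ ranges over the smooth real functions on $I$ such that, for some $\lambda=\lambda(\phi)\in\R$,
\begin{equation}\label{eq:class}
|\lambda|\ge\ep^{-1},\qquad \|\phi^{(n)}(s)-\lambda s^\gamma\|_{C^2(I)}\le\ep|\lambda| .
\end{equation}
Then $\|\mathcal{O}^{n,\gamma}_\ep F\|_2\le C_{a,\gamma}\,\ep^{1/14}\|F\|_2$ for all $F\in L^2(\R)$.
\end{lemma}

\subsection{Relation to earlier arguments}
The core of \cite{GPRY} is Lemma 2.1 there, on phases with two fractional monomials of arbitrary relative size. Its proof uses four derivatives, a $4\times4$ determinant, three cases and two sublevel set estimates, and it refers to \cite{SW01} for the exponents $\{2,3\}$. Theorem~\ref{thm:2} is then proved by a second decomposition and a second $TT^*$ argument. Here one decomposition and Lemma~\ref{lemma:main} replace all of this.

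Several ingredients are borrowed. The Littlewood--Paley decomposition in the free variable and the treatment of the small scales follow the proof of Theorem~\ref{thm:2} in \cite{GPRY}. That paper draws on Bateman and Thiele \cite{BT}, and credits the use of a partial Fourier transform to Coifman and El Kohen. The $TT^*$ scheme is that of \cite{SW01}, and versions for an exact fractional monomial appear in \cite{Guo16,GHLR}. Splitting the scales according to a dominant monomial is also a familiar device \cite{FW,LX,Guo17,Wan}. One-dimensional maximal operators with several fractional monomials have been bounded by wave packet methods, by Lie \cite{Lie} when there is no linear term and by Gaitan and Lie \cite{GL} when there is no quadratic term. These two conditions correspond to (i) and (ii).

What we add is the use of the \emph{margin} of dominance as the decay parameter. This lets Lemma~\ref{lemma:main} treat all the other monomials as an error with no structure, although the error $\ep|\lambda|$ may be very large.

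\begin{remark}
We use a vector-valued bound for the maximal function along the curve in both theorems, whereas \cite{GPRY} needs it only for Theorem~\ref{thm:2}. In exchange, we use no bound for the Hilbert transform along the curve or for its maximal truncation.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $m$, $D$, Lebesgue exponents and fixed bump functions, and in Section~\ref{sec:lemma} on $\gamma$. We write $M$ for the Hardy--Littlewood maximal operator on $\R$, and $M_1,M_2$ for its action in the first and second variable on $\R^2$. Convolution with a nonnegative even kernel that decreases on $(0,\infty)$ is bounded pointwise by $M$ times the integral of the kernel. In case (i) we set $N_a=0$.

\subsection{Littlewood--Paley decomposition}
Choose a smooth $\psi$ supported in $\{1/2\le|\eta|\le2\}$ with $\sum_{k\in\Z}\psi(2^{-k}\eta)=1$ for $\eta\neq0$. Let $P_k$ be the Fourier multiplier $\psi(2^{-k}\eta)$ in the $y$-variable, and write $f_k=P_kf$. Then
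\[
\|f\|_p\approx\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p,\qquad 1<p<\infty .
\]
For fixed $x$, once $t$ is paired with $-t$, the integral defining $Tf(x,\cdot)$ converges absolutely in $L^p(dy)$. Hence $Tf(x,\cdot)\in L^p$ and $P_kTf=Tf_k$. Applying the Littlewood--Paley inequality for each $x$ and integrating, we get
\begin{equation}\label{eq:LP}
\|Tf\|_p\lesssim\Big\|\Big(\sum_k|Tf_k|^2\Big)^{1/2}\Big\|_p .
\end{equation}

We also need the bound
\begin{equation}\label{eq:smooth}
|f_k(x,y-v)-f_k(x,y)|\lesssim2^k|v|\,M_2f_k(x,y)\qquad\text{if }2^k|v|\lesssim1 .
\end{equation}
To see it, take a Schwartz function $\theta$ with $\widehat\theta=1$ on $[-2,2]$, and put $\theta_k(z)=2^k\theta(2^kz)$. Convolution with $\theta_k$ in $y$ reproduces $f_k$, and the mean value theorem gives $|\theta_k(z-v)-\theta_k(z)|\lesssim2^k|v|\cdot2^k(1+2^k|z|)^{-2}$.

\subsection{Vector-valued inequalities}
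Define
\[
H^*F(x)=\sup_{r>0}\Big|p.v.\int_{|s|\le r}F(x-s)\frac{ds}s\Big|,\qquad
\mathscr{C}^*F(x)=\sup_{r>0,\,N\in\R}\Big|p.v.\int_{|s|\le r}F(x-s)e^{iNs}\frac{ds}s\Big|,
\]
and
\[
\mathscr{M}f(x,y)=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x-t^a,y-t^b)|\,dt .
\]
We say that an operator $V$ is bounded on $L^p(\ell^2)$ if
\[
\Big\|\Big(\sum_k|Vg_k|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_p .
\]
The following facts are classical \cite{FS,RRT}; the appendix recalls how they are obtained.

\begin{letterthm}\label{thm:A}
The operators $M$, $H^*$ and $\mathscr{C}^*$ are bounded on $L^p(\ell^2)$ for $1<p<\infty$.
\end{letterthm}

\begin{letterthm}\label{thm:B}
The operator $\mathscr{M}$ is bounded on $L^p(\ell^2)$ for $1<p<\infty$.
\end{letterthm}

By Fubini's theorem, Theorem~\ref{thm:A} also holds when the operators act in one variable on $\R^2$.

\section{Proof of Theorem \ref{thm:3}}

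We deduce the theorem from Lemma~\ref{lemma:main}, which is proved in Section~\ref{sec:lemma}.

\subsection{Sorting the scales}
Fix $k\in\Z$ and $x\in\R$. Let $E=(D\cup\{0,b\})\setminus\{a\}$, and for $j\in\Z$ define
\[
w_0(j)=1,\qquad w_b(j)=2^k2^{jb},\qquad w_d(j)=|N_d(x)|2^{jd}\quad(d\in D\setminus\{a\}).
\]
Let $j_0$ be the least integer with $\max_{d\in E}w_d(j_0)>1$, and put $\rho=\rho_k(x)=2^{j_0}$.

For each $j\ge j_0$, list the numbers $w_d(j)$, $d\in E$, in decreasing order, with repetitions. The first exceeds $1$, and the second is positive because $w_0,w_b>0$. For an integer $\ell\ge0$, let $J_{k,\ell}(x)$ be the set of $j\ge j_0$ for which the ratio of the first to the second lies in $[2^\ell,2^{\ell+1})$. These sets partition $\{j\ge j_0\}$ and depend measurably on $x$.

If $d\ne d'$ and $w_d,w_{d'}$ are nonzero, then $w_d(j)/w_{d'}(j)$ is a constant multiple of $2^{j(d-d')}$. It therefore lies in $[2^\ell,2^{\ell+1})$ for at most one $j$, and so
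\begin{equation}\label{eq:count}
\#J_{k,\ell}(x)\le(\#E)^2 .
\end{equation}
We now write $T=L_k+\sum_{\ell\ge0}S_{k,\ell}$, where
\begin{align*}
L_kg(x,y)&=p.v.\int_{|t|\le\rho}g(x-t^a,y-t^b)e^{i\Phi_x(t)}\frac{dt}t,\\
S_{k,\ell}\,g(x,y)&=\sum_{j\in J_{k,\ell}(x)}\int_{2^j<|t|\le2^{j+1}}g(x-t^a,y-t^b)e^{i\Phi_x(t)}\frac{dt}t .
\end{align*}

\subsection{The small scales}
By the minimality of $j_0$ we have $w_d(j_0)\le2^d$ for all $d\in E$. Thus for $|t|\le\rho$,
\[
2^k|t|^b+|\Phi_x(t)-N_a(x)t^a|\lesssim|t|/\rho .
\]
Together with \eqref{eq:smooth} and $|f_k|\le M_2f_k$, this gives
\[
\big|f_k(x-t^a,y-t^b)e^{i\Phi_x(t)}-f_k(x-t^a,y)e^{iN_a(x)t^a}\big|\lesssim\frac{|t|}{\rho}\,M_2f_k(x-t^a,y).
\]
Integrate against $dt/|t|$, and substitute $s=t^a$ on each half-line. The kernel $\rho^{-1}|s|^{1/a-1}\mathbf 1_{\{|s|\le\rho^a\}}$ is even, decreases on $(0,\infty)$ and has integral $2a$. Therefore
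\[
L_kf_k(x,y)=p.v.\int_{|t|\le\rho}f_k(x-t^a,y)e^{iN_a(x)t^a}\frac{dt}t+O\big(M_1M_2f_k(x,y)\big).
\]
For even $a$ the integrand is odd and the integral vanishes. For odd $a$ the integral equals
\[
\frac1a\,p.v.\int_{|s|\le\rho^a}f_k(x-s,y)e^{iN_a(x)s}\frac{ds}s .
\]
This is bounded by $H^*f_k$ in case (i) and by $\mathscr{C}^*f_k$ in case (ii), both acting in $x$. Theorem~\ref{thm:A} and the Littlewood--Paley inequality now yield
\begin{equation}\label{eq:low}
\Big\|\Big(\sum_k|L_kf_k|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p .
\end{equation}

\subsection{Single annulus estimate}
We claim that
\begin{equation}\label{eq:decay}
\|S_{k,\ell}f_k\|_2\lesssim2^{-\ell/14}\|f_k\|_2 .
\end{equation}
Let $F_\eta(x)=\int_\R f_k(x,y)e^{-i\eta y}\,dy$, which vanishes unless $2^{k-1}\le|\eta|\le2^{k+1}$. Take the Fourier transform of $S_{k,\ell}f_k$ in $y$, and substitute $t=\tau s^{1/a}$ with $\tau=\pm2^j$. By \eqref{eq:count}, the result is a sum of $O(1)$ terms
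\[
\pm\frac1a\int_IF_\eta(x-\tau^as)e^{i\phi(s)}\frac{ds}s,\qquad
\phi(s)=\sum_{d\in D}N_d(x)\tau^ds^{d/a}-\eta\tau^bs^{b/a},
\]
with $j\in J_{k,\ell}(x)$. Take $n=1$ in case (i), where $\phi$ has no linear term. Take $n=2$ in case (ii), so that differentiation removes the linear term. In both cases
\[
\phi^{(n)}(s)=\sum_{d\in E\setminus\{0\}}\lambda_d\,s^{d/a-n},\qquad|\lambda_d|\approx w_d(j),
\]
and by hypothesis none of the exponents $d/a-n$ is zero.

Let $w_d(j)$ be the largest of the sizes. Since $j\in J_{k,\ell}(x)$, we have $d\ne0$ and $w_d(j)\ge2^\ell w_{d'}(j)$ for every other $d'\in E$, including $d'=0$. Hence $|\lambda_d|\gtrsim2^\ell$, and all the other coefficients of $\phi^{(n)}$ are $O(2^{-\ell}|\lambda_d|)$. So $\phi$ satisfies \eqref{eq:class} with $\lambda=\lambda_d$, $\gamma=d/a-n$ and $\ep=C2^{-\ell}$, where $C$ depends only on $m$ and $D$. It follows that
\[
\Big|\int_\R S_{k,\ell}f_k(x,y)e^{-i\eta y}\,dy\Big|\lesssim\sum_{d\in E\setminus\{0\}}\mathcal{O}^{\,n,\,d/a-n}_{C2^{-\ell}}F_\eta(x).
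\]
Lemma~\ref{lemma:main}, applied for each $\eta$, and Plancherel's theorem give \eqref{eq:decay}.

\subsection{Square function estimate}
Consider the sublinear operator
\[
\mathcal{S}_\ell f=\Big(\sum_k|S_{k,\ell}f_k|^2\Big)^{1/2}.
\]
By \eqref{eq:decay}, its norm on $L^2$ is $O(2^{-\ell/14})$. By \eqref{eq:count} we have $|S_{k,\ell}f_k|\lesssim\mathscr{M}f_k$, so Theorem~\ref{thm:B} shows that its norm on $L^q$ is $O(1)$ for each $1<q<\infty$. Interpolation gives $\|\mathcal{S}_\ell f\|_p\lesssim2^{-c_p\ell}\|f\|_p$ for some $c_p>0$. Combining this with \eqref{eq:LP} and \eqref{eq:low}, we obtain
\[
\|Tf\|_p\lesssim\|f\|_p+\sum_{\ell\ge0}\|\mathcal{S}_\ell f\|_p\lesssim\|f\|_p .
\]
This proves Theorem~\ref{thm:3}, given the lemma.

\subsection{Proof of Lemma \ref{lemma:main}}\label{sec:lemma}
Since $\mathcal{O}^{n,\gamma}_\ep F\lesssim MF$, we may assume that $\ep$ is small. Put $\delta=\ep^{1/7}$. By reflection we may restrict to $R>0$. Each integral in the supremum is continuous in $x$, so countably many pairs $(R,\phi)$ give the same supremum. By monotone convergence it is enough to prove a uniform bound for finitely many pairs.

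Let then $x\mapsto(R_x,\phi_x)$ be a measurable choice among finitely many pairs, and define
\[
UF(x)=\int_IF(x-R_xs)e^{i\phi_x(s)}\frac{ds}s
=\int_\R F(u)\,e^{i\phi_x((x-u)/R_x)}\,\mathbf 1_I\Big(\frac{x-u}{R_x}\Big)\frac{du}{x-u}.
\]
We must show that $\|U\|_{2\to2}^2\lesssim\delta$. Let $K(x,z)$ be the kernel of $UU^*$. We will prove that
\begin{equation}\label{eq:kernel}
|K(x,z)|\lesssim\frac{\delta}{R_z}\mathbf 1_{\{|x-z|\le2^aR_z\}}+\frac1{R_z}\mathbf 1_{\{|x-z|\le\delta R_z\}}\qquad\text{whenever }R_x\le R_z .
\end{equation}
This suffices: since $|K|$ is symmetric, integrating first in $x$ gives
\[
\|U^*G\|_2^2\le2\iint_{R_x\le R_z}|K(x,z)G(x)G(z)|\,dx\,dz\lesssim\delta\int_\R MG(z)\,|G(z)|\,dz\lesssim\delta\|G\|_2^2 .
\]

To prove \eqref{eq:kernel}, set $h=R_x/R_z\in(0,1]$ and $\sigma=(z-x)/R_z$, and abbreviate $v=hs+\sigma$. The substitution $u=x-R_xs$ gives
\begin{equation}\label{eq:K}
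K(x,z)=\frac1{R_z}\int_{I'}e^{iQ(s)}\frac{ds}{sv},\qquad Q(s)=\phi_x(s)-\phi_z(v),
\end{equation}
where $I'$ is the interval $\{s\in I:v\in I\}$. This interval is empty unless $|\sigma|\le2^a$. On it, the amplitude $1/(sv)$ and its derivative are $O(1)$. Thus it remains to show that the integral in \eqref{eq:K} is $O(\delta)$ when $|\sigma|\ge\delta$.

Put
\[
X=\lambda(\phi_x)s^\gamma,\qquad Y=h^n\lambda(\phi_z)v^\gamma,\qquad\Lambda=|\lambda(\phi_x)|+h^n|\lambda(\phi_z)| .
\]
Then $\Lambda\ge\delta^{-7}$, and $|X|+|Y|\approx\Lambda$ on $I'$. By \eqref{eq:class} and $h\le1$, on $I'$ we have
\begin{equation}\label{eq:upper}
|Q^{(n+1)}|+|Q^{(n+2)}|\lesssim\Lambda
\end{equation}
and
\[
Q^{(n)}=X-Y+O(\ep\Lambda),\qquad\frac1\gamma Q^{(n+1)}=\frac Xs-\frac{hY}v+O(\ep\Lambda).
\]
Eliminating first $Y$ and then $X$, and using $v-hs=\sigma$, we find
\[
\frac v\gamma Q^{(n+1)}-hQ^{(n)}=\frac{\sigma X}s+O(\ep\Lambda),\qquad
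\frac s\gamma Q^{(n+1)}-Q^{(n)}=\frac{\sigma Y}v+O(\ep\Lambda).
\]
Hence $|\sigma|\Lambda\lesssim|Q^{(n)}|+|Q^{(n+1)}|+\ep\Lambda$. As $|\sigma|\ge\delta$ and $\ep=\delta^7$ is small, the last term can be absorbed, and so
\begin{equation}\label{eq:lower}
|Q^{(n)}|+|Q^{(n+1)}|\gtrsim\delta\Lambda\qquad\text{at every point of }I' .
\end{equation}

Cut $I'$ into $O(1/\delta)$ intervals of length at most $c\delta$. If the constant $c$ is small enough, then \eqref{eq:upper} and \eqref{eq:lower} show that for each interval there is an $r\in\{n,n+1\}$ with $|Q^{(r)}|\gtrsim\delta\Lambda$ throughout that interval. If $r$ is $2$ or $3$, the interval contributes $O((\delta\Lambda)^{-1/r})$ by van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}. If $r=1$, then $n=1$ and $|Q''|\lesssim\Lambda$, so one integration by parts bounds the contribution by a constant times
\[
\frac1{\delta\Lambda}+\delta\cdot\frac{\Lambda}{(\delta\Lambda)^2}=\frac2{\delta\Lambda}.
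\]
Since $\delta\Lambda\ge\delta^{-6}$, each interval contributes $O(\delta^2)$, and the total is $O(\delta)$. This proves \eqref{eq:kernel}, and with it Lemma~\ref{lemma:main} and Theorems~\ref{thm:1}--\ref{thm:3}. \qed

\section{Appendix: The vector-valued inequalities}

Nothing in this section is new. We use the Marcinkiewicz--Zygmund theorem in the following form: if $\mathcal H$ is a Hilbert space and $1<p<\infty$, then a bounded linear map $L^p\to L^p(\mathcal H)$, applied coordinatewise, is bounded from $L^p(\ell^2)$ to $L^p(\ell^2(\mathcal H))$. Fix a smooth $\chi\ge0$ that is supported in $[-2,2]$ and equals $1$ on $[-1,1]$.

\subsection{On Theorem \ref{thm:A}}
The bound for $M$ is due to Fefferman and Stein \cite{FS}. The bound for $H^*$ follows from it by Cotlar's inequality $H^*F\lesssim M(HF)+MF$ and the Marcinkiewicz--Zygmund theorem for the Hilbert transform $H$.

The Carleson operator $\mathscr{C}$ is bounded on $L^p(\ell^2)$ for $1<p<\infty$ by \cite{RRT}, and $\mathscr{C}^*F\lesssim\mathscr{C}F+MF$. Indeed, replacing the cutoff $|s|\le r$ by $\chi(s/r)$ costs $O(MF)$. By Fourier inversion, $\chi(s/r)$ is a superposition of the modulations $e^{i\xi s/r}$ with total weight $O(1)$.

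\subsection{On Theorem \ref{thm:B}}
This result is contained in \cite{RRT}. The following derivation is attributed to Stein in \cite{GPRY}; see also \cite[Appendix A]{MST}. Define measures $\mu_j$ by
\[
\mu_j*g(x,y)=\int_\R g(x-t^a,y-t^b)\,2^{-j}\chi(2^{-j}t)\,dt .
\]
Let $\nu\in C_c^\infty(\R^2)$ satisfy $\int\nu=\int\chi$, and put $\nu_j(x,y)=2^{-j(a+b)}\nu(2^{-ja}x,2^{-jb}y)$. Then
\[
\mathscr{M}g\lesssim\sup_j\mu_j*|g|\lesssim M_1M_2g+\Big(\sum_j\big|(\mu_j-\nu_j)*|g|\big|^2\Big)^{1/2}.
\]
The classical square function estimate for homogeneous curves \cite{SW78,DR} states that the linear map $g\mapsto((\mu_j-\nu_j)*g)_{j\in\Z}$ is bounded from $L^p$ to $L^p(\ell^2)$ for $1<p<\infty$. Theorem~\ref{thm:B} follows by applying the Marcinkiewicz--Zygmund theorem to this map, and the Fefferman--Stein inequality to $M_1$ and $M_2$.

\end{document}
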